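# A short proof that random hypergraphs are Class 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterjee, Ferber, Sales and Shurman proved that the random 3-uniform hypergraph $H^{(3)}_{n,p}$ with high probability has chromatic index equal to its maximum degree when $n^{-2/3-1/200}\le p\le 0.99$. We give a short proof, which repeats one step: colour almost optimally, uncolour a few random edges, and complete the colour classes with fresh random edges. The proof works down to $p=\operatorname{polylog}(n)/n^2$. It also works for $k$-uniform hypergraphs when $k\mid n$.

## 1. Introduction

The chromatic index $\chi'(H)$ of a $k$-uniform hypergraph ($k$-graph) $H$ is the least number of matchings that partition its edges. It is at least the maximum degree $\Delta(H)$, and $H$ is *Class 1* if equality holds. The random $k$-graph $H^{(k)}_{n,p}$ contains each $k$-subset of $V=[n]$ independently with probability $p$. We write *whp* for "with probability $1-o(1)$".

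**Previous results.** Erdős and Wilson [3] proved that almost all graphs are Class 1. For $k$-graphs with small codegrees, Pippenger and Spencer [13] proved $\chi'=(1+o(1))\Delta$. The error term was sharpened by Molloy and Reed [12], by Kang, Kühn, Methuku and Osthus [10], and by Gould and Kelly [6]. Ferber and Vu [4] packed $(1-o(1))\Delta$ perfect matchings into $H^{(k)}_{n,p}$. Cheng, Glock and Lane [2] showed that a regular $k$-graph with $k\mid n$ and minimum $(k-1)$-degree at least $(1/2+o(1))n$ decomposes into perfect matchings.

Chatterjee, Ferber, Sales and Shurman [1, Theorem 1.2] proved that $H^{(3)}_{n,p}$ is whp Class 1 for $n^{-2/3-1/200}\le p\le0.99$. They announced that a different method handles $\operatorname{polylog}(n)/n\le p\le n^{-2/3}$, and they asked what happens when $k\ge4$ and $k\mid n$. We know of no other proof of their theorem. We prove the following.

**Theorem 1.** *Fix $k\ge3$ and $c\in(0,1)$. Suppose that $p\le 1-c$ and*
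$$D:=p\binom{n-1}{k-1}\ge(\log n)^{100k^2}.$$
*If $k\mid n$ or $D\le n^2$, then whp $H\sim H^{(k)}_{n,p}$ satisfies $\chi'(H)=\Delta(H)$.*

For $k=3$ we always have $D\le n^2$. So Theorem 1 contains the theorem of [1], with no divisibility condition, and extends it to $3(\log n)^{900}/n^2\le p\le 0.99$. For $k\ge4$ it answers the question of [1] in the stated range. The hypothesis $D\le n^2$ is sharp up to a logarithmic factor, since the conclusion fails when $k\nmid n$ and $D\ge Cn^2\log n$ for a large constant $C$ [1, Proposition 1.3].

**What is new in the proof.** We keep the outline of [1]. We expose $H$ in layers of decreasing density, remove maximum matchings until the remainder is sparse, and finish using the gap between the two largest degrees. Iterations of this kind go back to Knox, Kühn and Osthus [11].

The proof in [1] alternates between two stages. One shrinks the remainder by factorizing pseudorandom bipartite projections. The other restores the concentration of codegrees by constructing a spread measure on families of matchings. We replace both by a single step.

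1. Colour the remainder almost optimally.
2. Uncolour each edge with a small probability.
3. Complete each colour class to a maximum matching using the next layer.

The new remainder consists of the uncoloured edges and part of the next layer, so it is much sparser. It is automatically almost regular, because only maximum matchings have been removed. We therefore need no projections, martingales or spread measures, and we need only an upper bound on codegrees.

Completing matchings by sprinkling in the uncovered sets is taken from Ferber and Vu [4]. Random thinning of matchings is also a known device; see, for example, [9].

**Tools.** We use no result of [1]. Apart from textbook probability, we use two classical theorems. Write $\delta$ for minimum degree and $\Delta_2$ for the maximum number of edges through a pair of vertices. Write $\chi'_{\rm list}(G)$ for the least $L$ such that $G$ can be properly edge-coloured from any lists of $L$ colours assigned to its edges.

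**Theorem A** (Molloy–Reed [12]). *For each $k$ there is $C_k$ such that every nonempty $k$-graph $G$, with $\Delta=\Delta(G)$, satisfies*
$$\chi'_{\rm list}(G)\le \Delta+C_k\,\Delta^{1-1/k}\Delta_2(G)^{1/k}\log^4\Delta .$$

**Theorem B** (Johansson–Kahn–Vu [8]). *If $u\to\infty$ through multiples of $k$ and $qu^{k-1}/\log u\to\infty$, then whp $H^{(k)}_{u,q}$ has a perfect matching.*

For comparison, [1] uses the sharper chromatic index bound of [10] and the fractional expectation-threshold theorem [5], which implies Theorem B.

## 2. Notation

Throughout, $n$ is large and implicit constants depend only on $k$ and $c$. We identify hypergraphs with their edge sets. Put $N=\binom{n-1}{k-1}$, so that $D=pN$, and let $r\in\{0,\dots,k-1\}$ be the residue of $n$ modulo $k$. Set
$$\ell=\log n,\qquad \rho=\ell^{-5},\qquad \eta=\rho^2,\qquad \varepsilon=\eta^k,\qquad \gamma=\varepsilon^{4k}=\ell^{-40k^2}.$$
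Here $\rho$ will be the ratio between the densities of consecutive layers, and $\eta$ will be the uncolouring probability. The hypotheses of Theorem 1 give
$$\eta\gamma\sqrt D\ge\ell^2\qquad\text{and}\qquad rD/n\le k\sqrt D. \tag{1}$$
Since $\gamma^{1/k}\ell^4=o(\varepsilon^3)$, Theorem A shows that for every $k$-graph $G$ on $V$,
$$\Delta(G)\le 2d\ \text{ and }\ \Delta_2(G)\le\gamma d\quad\Longrightarrow\quad\chi'_{\rm list}(G)\le\Delta(G)+\varepsilon^3d. \tag{2}$$

We use Chernoff's bound in the following form. If $X$ is a sum of independent indicators and $\mu\ge\max\{\mathbb EX,\ell^2\}$, then with probability at least $1-2e^{-\ell^2/3}$,
$$|X-\mathbb EX|\le\ell\sqrt\mu,\qquad\text{and hence}\qquad X\le2\mu. \tag{3}$$
Whp, polynomially many instances of (3) hold simultaneously.

## 3. Three lemmas

The first lemma carries out steps 1 and 2. Call $U\subseteq V$ *large* if $|U|\ge\eta n/2$ and $k$ divides $|U|$. The set $Q_i$ below will consist of the $r$ vertices missed by the $i$th completed matching. When $k\mid n$, the sets $S$ and $Q_i$ can be ignored.

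**Lemma 2.** *Let $\sqrt D\le d\le D$, let $S\subseteq V$ have at least $n/3$ vertices, and let $G$ be a $k$-graph on $V$ with*
$$\Delta(G)\le2d,\qquad\Delta_2(G)\le\gamma d,\qquad\Delta(G)-\delta(G)\le\varepsilon d.$$
*Then, for some $m\le3d$, we can partition $G$ into a $k$-graph $G'$ and matchings $M_1,\dots,M_m$, and partition the vertices missed by each $M_i$ into sets $Q_i$ and $U_i$, so that:*

1. *$\Delta(G')\le8\eta d$ and $\Delta_2(G')\le4\eta\gamma d$;*
2. *each $Q_i$ is a subset of $S$, and each vertex lies in at most $18rd/n+2\ell^2$ of the $Q_i$;*
3. *each $U_i$ is large;*
4. *each $k$-subset of $V$ is contained in $O(\varepsilon d)$ of the $U_i$.*

*Proof.* By (2), we can partition $G$ into matchings $C_1,\dots,C_m$ with $m\le\delta(G)+2\varepsilon d\le3d$. Each vertex is missed by at most $m-\delta(G)\le2\varepsilon d$ of them.

Make the following choices independently. Mark each edge of $G$ with probability $\eta$, and let each $Q_i$ be a uniformly random $r$-subset of $S$. Obtain $M_i$ from $C_i$ by deleting the marked edges and the edges that meet $Q_i$. Let $G'$ consist of all deleted edges, and let $U_i$ consist of the vertices outside $Q_i$ that $M_i$ misses. We show, using (1) and (3), that all four properties hold whp.

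*Property 1.* Each edge is deleted with probability at most $\eta+O(1/n)\le2\eta$. The edges through a given vertex lie in different $C_i$, so they are deleted independently. Apply (3) with $\mu=4\eta d$ to each degree, and with $\mu=2\eta\gamma d$ to each codegree.

*Property 2.* A vertex lies in each $Q_i$ independently with probability at most $3r/n$. Apply (3) with $\mu=9rd/n+\ell^2$.

*Property 3.* Since $|Q_i|=r$, we have $k\mid|U_i|$. By (3), at least $\eta|C_i|-\ell\sqrt n$ edges of $C_i$ are marked. As $k|C_i|\le n$, it follows that
$$|U_i|\ge n-(1-\eta)k|C_i|-k\ell\sqrt n-r\ge\eta n/2.$$

*Property 4.* Fix a $k$-set $e$. There are at most $2k\varepsilon d+k^2\gamma d=O(\varepsilon d)$ indices $i$ for which $C_i$ misses a vertex of $e$ or has an edge containing two vertices of $e$. For every other $i$, the vertices of $e$ lie in $k$ distinct edges of $C_i$. Then $e\subseteq U_i$ only if all these edges are marked or one of them meets $Q_i$, which has probability at most $\eta^k+O(1/n)\le2\varepsilon$. These events are independent for different $i$, so by (3) at most $12\varepsilon d$ of them occur. ∎

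In step 3, the fresh edges must avoid the edges already exposed. We therefore need Theorem B inside the complement of $H$. For a $k$-graph $A$, let $A_q$ be the random subgraph that keeps each edge independently with probability $q$. Put
$$\pi=\frac{\ell^4}{(\eta n)^{k-1}}.$$
Call $A$ *rich* if, for each large set $U$, the induced subgraph $A_\pi[U]$ has a perfect matching with probability at least $1-n^{-k}$. Adding edges preserves richness. The next proof uses the convexity argument that Hoeffding [7] applied to $U$-statistics.

**Lemma 3.** *If $p\le1-c$, then whp the complement of $H^{(k)}_{n,p}$ is rich.*

*Proof.* Let $b=\pi/\ell^2$ and $s=\lfloor c/b\rfloor$. Since $k\ge3$, we have $s\ge n$. Let $B^1,\dots,B^s$ be independent copies of $H^{(k)}_{n,b}$, and let $A$ be their union. Then $A\sim H^{(k)}_{n,a}$, where $a=1-(1-b)^s$ satisfies $a\le c\le1-p$ and $a\to1-e^{-c}$. By monotonicity, it suffices to show that $A$ is whp rich. Note that, given $A$, each $B^j$ is distributed as $A_{b/a}$.

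Fix a large set $U$, and let $f_U(A)$ be the probability, given $A$, that $A_{b/a}[U]$ has no perfect matching. Let $Z$ count the indices $j$ for which $B^j[U]$ has no perfect matching. Then $\mathbb E[Z\mid A]=sf_U(A)$.

Since $b|U|^{k-1}=\Omega(\ell^2)$, Theorem B shows that $Z\sim\operatorname{Bin}(s,\theta)$ with $\theta=o(1)$, uniformly in $U$. By Jensen's inequality,
$$\mathbb E\,e^{4sf_U(A)}\le\mathbb E\,e^{4Z}=\bigl(1+\theta(e^4-1)\bigr)^s\le e^s.$$
Markov's inequality gives $\mathbb P(f_U(A)>1/2)\le e^{-s}$. There are at most $2^n$ sets $U$, so whp $f_U(A)\le1/2$ for all large $U$.

Fix such an $A$. We can couple $A_\pi$ to contain $\lfloor a\ell^2\rfloor$ independent copies of $A_{b/a}$. So for each large $U$, the probability that $A_\pi[U]$ has no perfect matching is at most $2^{-\lfloor a\ell^2\rfloor}\le n^{-k}$. ∎

The last lemma concerns the degree sequence. Part (b) is the degree gap used in [1]. We prove it by a change of measure.

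**Lemma 4.** *Fix $K>0$. If $p\le1-c$ and $D=pN\ge\ell^6$, then whp $H\sim H^{(k)}_{n,p}$ has the following properties.*

*(a) At least $n/3$ vertices have degree at most $D$, and $\Delta(H)\ge D+K\sqrt D$.*

*(b) Some vertex $x$ satisfies $\deg(x)\ge\deg(v)+\sqrt D/\ell^2$ for all $v\ne x$.*

*Proof.* (a) Each degree has mean $D$ and variance $\sigma^2=(1-p)D\ge cD$. For $u\ne v$, write $\deg(u)=Y_u+W$ and $\deg(v)=Y_v+W$, where $W$ counts the edges containing both vertices. Then $Y_u,Y_v,W$ are independent binomial variables, and $\operatorname{Var}W=O(\sigma^2/n)$. By the central limit theorem, the two standardized degrees converge jointly to independent standard normal variables.

Let $\Phi$ be the standard normal distribution function, and fix $z$. The proportion of vertices of degree at most $D+z\sigma$ then has mean $\Phi(z)+o(1)$ and variance $o(1)$. Apply Chebyshev's inequality with $z=0$ and with $z=K/\sqrt c$.

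(b) Let $g=\lceil\sqrt D/\ell^2\rceil\ge\ell$. Say that a vertex *leads* if its degree exceeds every other degree by at least $g$. At most one vertex leads, so it suffices to show that each fixed vertex $x$ leads with probability at least $(1-o(1))/n$.

Obtain $H^+$ from $H$ by adding $2g$ uniformly chosen non-edges through $x$, or all of them if there are fewer. Let $\mathcal L$ be the set of $k$-graphs in which $x$ leads and $|\deg(x)-D|\le2\ell\sqrt D$.

By symmetry and (3), with probability at least $(1-o(1))/n$ the vertex $x$ has maximum degree in $H$ and $|\deg_H(x)-D|\le\ell\sqrt D$. Condition on such an $H$. There are at least $cN/2$ non-edges through $x$, and any other vertex lies in $O(N/n)$ of them. So the probability that some other vertex lies in at least $g$ of the new edges is at most $n\,2^{2g}\,O(1/n)^g=o(1)$. Hence
$$\mathbb P(H^+\in\mathcal L)\ge(1-o(1))/n.$$

Now let $j$ be an integer with $|j-D|\le2\ell\sqrt D$. The law of $H$ given $\deg_H(x)=j$ equals the law of $H^+$ given $\deg_{H^+}(x)=j$. Indeed, in both cases the edges through $x$ are a uniformly random choice of $j$ such edges, independent of the other edges. Moreover,
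$$\frac{\mathbb P(\deg_H(x)=j)}{\mathbb P(\deg_{H^+}(x)=j)}=\prod_{i=j-2g}^{j-1}\frac{(N-i)p}{(i+1)(1-p)}=\Bigl(1+O\bigl(\ell/\sqrt D\bigr)\Bigr)^{2g}=1+O(1/\ell).$$
Summing over $j$ gives $\mathbb P(H\in\mathcal L)=(1+o(1))\,\mathbb P(H^+\in\mathcal L)\ge(1-o(1))/n$. ∎

## 4. Proof of Theorem 1

### The layers

Let $\tau$ be the least integer with $\rho^\tau\sqrt D\le\varepsilon^{-2}$. Then $1\le\tau=O(\ell)$. Put $d_t=\rho^td_0$, where $d_0$ is chosen so that $d_0+\dots+d_\tau=D$. Since $D/2\le d_0\le D$, we have
$$\sqrt D\le d_\tau\le\varepsilon^{-2}\sqrt D,\qquad\text{and}\qquad d_t\ge\tfrac12\varepsilon^{-2}\sqrt D\quad\text{for }t<\tau. \tag{4}$$

Place each $k$-set independently in at most one of the *layers* $R_0,\dots,R_\tau$, choosing $R_t$ with probability $d_t/N$. Put $H_t=R_0\cup\dots\cup R_t$. Then $H:=H_\tau$ is distributed as $H^{(k)}_{n,p}$. Let
$$S=\{v\in V:\deg_{R_0}(v)\le d_0\}.$$
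Let $\mathcal E_t$ be the event, determined by $R_0,\dots,R_t$, that:

- $|S|\ge n/3$;
- the complement of $H_t$ is rich;
- for each $j\le t$, all degrees in $R_j$ are within $\ell\sqrt{d_j}$ of $d_j$, and $\Delta_2(R_j)\le\gamma d_j/2$.

Whp all the events $\mathcal E_t$ hold. The first condition follows from Lemma 4(a) applied to $R_0$. The second follows from Lemma 3, since $H_t\subseteq H$. The third follows from (3), with $\mu=d_j$ for degrees and $\mu=\gamma d_j/4$ for codegrees.

### The iteration

For $t=0,\dots,\tau$, having exposed only $R_0,\dots,R_t$, we partition $H_t$ into a family $\mathcal M_t$ of matchings and a remainder $G_t$. We declare failure if $\mathcal E_t$ does not hold. Let $w_t(v)$ be the number of matchings in $\mathcal M_t$ that miss $v$. We maintain two conditions.

- **(I)** $\Delta(G_t)\le2d_t$ and $\Delta_2(G_t)\le\gamma d_t$.
- **(II)** $w_t(v)=0$ for $v\notin S$, and $w_t(v)\le\sum_{j<t}(18rd_j/n+2\ell^2)$ for $v\in S$.

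By (II) and (1), every vertex $v$ then satisfies
$$\deg_{G_t}(v)=\deg_{H_t}(v)+w_t(v)-|\mathcal M_t|,\qquad 0\le w_t(v)\le19k\sqrt D. \tag{5}$$

Start with $G_0=R_0$ and $\mathcal M_0=\emptyset$. Suppose that $t<\tau$ and that $G_t$ and $\mathcal M_t$ have been constructed. By $\mathcal E_t$, all degrees in $H_t$ are within $\sum_j\ell\sqrt{d_j}\le2\ell\sqrt D$ of $d_0+\dots+d_t$. So (5) and (4) give
$$\Delta(G_t)-\delta(G_t)\le(4\ell+19k)\sqrt D\le\varepsilon d_t.$$
Apply Lemma 2 to $G_t$ with $d=d_t$. This gives $G'$, and $M_i,Q_i,U_i$ for $1\le i\le m\le3d_t$.

Now expose $R_{t+1}$. Given everything so far, it contains each non-edge of $H_t$ independently with probability at least $d_{t+1}/N=\rho d_t/N$. Assign each edge $e\in R_{t+1}$ independently to a uniformly random index $i$ with $e\subseteq U_i$, if there is one. Fix $i$. By property 4 of Lemma 2, the index $i$ receives each non-edge of $H_t$ inside $U_i$ independently, with probability at least
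$$\frac{\rho d_t/N}{O(\varepsilon d_t)}=\Omega\!\left(\frac{\rho}{\eta^kn^{k-1}}\right)=\Omega\!\left(\frac{\ell^5}{(\eta n)^{k-1}}\right)\ge\pi.$$
The set $U_i$ is large and the complement of $H_t$ is rich. So, with probability at least $1-n^{-k}$, the edges assigned to $i$ contain a perfect matching $F_i$ of $U_i$. We declare failure if some $F_i$ does not exist. This has probability at most $3d_tn^{-k}\le3/n$.

The $F_i$ are edge-disjoint, because each edge is assigned at most once. Each $M_i\cup F_i$ is a matching that misses exactly $Q_i$. Put
$$\mathcal M_{t+1}=\mathcal M_t\cup\{M_i\cup F_i:1\le i\le m\},\qquad G_{t+1}=G'\cup\Bigl(R_{t+1}\setminus\bigcup_iF_i\Bigr).$$
Condition (II) for $t+1$ follows from property 2 of Lemma 2. Condition (I) follows from property 1 and $\mathcal E_{t+1}$, because $\eta d_t=\rho d_{t+1}=o(d_{t+1})$.

The total probability of failure is at most $o(1)+3\tau/n=o(1)$. So whp we obtain $G_\tau$ and $\mathcal M_\tau$, and $\mathcal E_\tau$ holds.

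### Colouring the last remainder

Write $G=G_\tau$. By Lemma 4 we may also assume that $H$ has a vertex $x$ with
$$\deg_H(x)\ge D+20k\sqrt D\qquad\text{and}\qquad\deg_H(v)\le\deg_H(x)-\sqrt D/\ell^2\quad\text{for all }v\ne x.$$
For $v\in S$, the definition of $S$ and the event $\mathcal E_\tau$ give
$$\deg_H(v)\le D+\sum_{j\ge1}\ell\sqrt{d_j}\le D+2\ell\sqrt{\rho D}\le D+\sqrt D.$$
By (5), every $v\in S$ therefore has $\deg_H(v)+w_\tau(v)\le\deg_H(x)-\sqrt D$. In particular $x\notin S$. Since $w_\tau$ vanishes outside $S$, (5) now yields
$$L:=\deg_G(x)=\Delta(H)-|\mathcal M_\tau|,\qquad\text{and}\qquad\deg_G(v)\le L-\sqrt D/\ell^2\quad\text{for all }v\ne x.$$

Colour the $L$ edges of $G$ through $x$ with distinct colours $1,\dots,L$. Let $G-x$ consist of the other edges of $G$. Each edge of $G-x$ meets at most $k\Delta_2(G)\le k\gamma d_\tau$ coloured edges, so it has a list of at least $L-k\gamma d_\tau$ available colours. By (4),
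$$(\varepsilon^3+k\gamma)d_\tau\le2\varepsilon\sqrt D\le\sqrt D/\ell^2.$$
Hence (I) and (2) give
$$\chi'_{\rm list}(G-x)\le L-\sqrt D/\ell^2+\varepsilon^3d_\tau\le L-k\gamma d_\tau.$$
So the colouring extends to a proper edge-colouring of $G$ with $L$ colours. Together with $\mathcal M_\tau$, this partitions $H$ into $L+|\mathcal M_\tau|=\Delta(H)$ matchings. ∎
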